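# Oda's conjecture for smooth polytopes without small simplex faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $Q$ be smooth lattice $d$-polytopes with the same normal fan. Suppose that in both, every simplex face of dimension $k\le d-2$ has edge length at least $k$. We prove that every lattice point of $P+Q$ is the sum of a lattice point of $P$ and a lattice point of $Q$. The hypothesis is vacuous for $d=3$, so this settles the two-polytope form of Oda's conjecture in dimension three. In every dimension, it proves Oda's conjecture for smooth polytopes with no triangular $2$-face, and for those with all edges of length at least $d-2$.

## 1. Introduction

A lattice $d$-polytope $P\subset\mathbb R^d$ is *smooth* if the primitive edge vectors at each vertex form a basis of $\mathbb Z^d$. It is *IDP* if, for all $N\ge 1$, every lattice point of $NP$ is a sum of $N$ lattice points of $P$. Oda's conjecture [Od] says that every smooth polytope is IDP. Its stronger two-polytope form (see [CLL, Conjecture 1.6(b)]) says that

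$$(P+Q)\cap\mathbb Z^d=(P\cap\mathbb Z^d)+(Q\cap\mathbb Z^d)\tag{1}$$

whenever $P$ and $Q$ are smooth and have the same normal fan. In toric terms, $H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$ should be surjective for all ample line bundles $L,M$ on a smooth projective toric variety.

### Previous results

- **Dimension 2.** Equation (1) holds by Fakhruddin [Fa]; see also [HNPS].
- **Dimension 3.** Beck, Haase, Higashitani, Hofscheier, Jochemko, Katthän and Michałek [B+] proved that centrally symmetric smooth $3$-polytopes are IDP. Codenotti and Santos [CS] showed that these have unimodular covers. In 2026, all smooth $3$-polytopes were shown to be IDP. The first proof was found by AI and communicated by Michałek, as reported by Curtis and Liu [CL], who gave a shorter proof. That result is the case $Q=P$ of (1).
- **Special combinatorial types.** Equation (1) holds for smooth combinatorial products of simplices, by Ikeda [Ik]; see Curtis [Cu] and Curtis–Le–Lowen [CLL] for polytopal proofs. Robins [Ro] treated smooth $d$-polytopes with at most $d+3$ facets.
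- **Long edges.** Gubeladze [Gu] proved that a lattice polytope, smooth or not, is IDP if all its edges have lattice length at least $4d(d+1)$. Haase and Hofmann [HH] lowered the bound to $2d(d+1)$. They also proved (1) when each edge of $P$ is at least $d$ times as long as the corresponding edge of $Q$.

### New results

Let $\Delta_k=\operatorname{conv}(0,e_1,\dots,e_k)$. A face of a smooth polytope that is a $k$-simplex, with $k\geq1$, is lattice equivalent to $\lambda\Delta_k$ for an integer $\lambda\ge1$. We call $\lambda$ its *size*. Consider the following condition on a smooth $d$-polytope.

> $(\star)$ Every simplex face of dimension $k$, where $1\le k\le d-2$, has size at least $k$.

**Theorem 1.** *Let $P$ and $Q$ be smooth lattice $d$-polytopes with the same normal fan, both satisfying $(\star)$. Then (1) holds. In particular, every smooth polytope satisfying $(\star)$ is IDP.*

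The last sentence follows by taking $Q=(N-1)P$ and inducting on $N$.

**Corollary 2.** *Let $P$ and $Q$ be smooth lattice $d$-polytopes with the same normal fan. Then (1) holds, and $P$ and $Q$ are IDP, in each of the following cases.*

1. *$d=3$.*
2. *$d$ is arbitrary and no $2$-face of $P$ is a triangle. This includes all flag normal fans.*
3. *$d$ is arbitrary and all edges of $P$ and $Q$ have lattice length at least $d-2$.*
4. *$d=4$ and no $2$-face of $P$ or $Q$ is a unimodular triangle.*

In each case $(\star)$ is immediate. Part 1 extends the IDP theorems of [B+] and [CL] to arbitrary pairs with the same fan, and its proof uses neither. Part 2 has a purely combinatorial hypothesis, with no restriction on the dimension, the number of facets or the edge lengths. For smooth polytopes, part 3 replaces the quadratic bound $2d(d+1)$ by $d-2$.

We do not prove the full conjecture for $d\ge4$. We also do not treat the variant in which the fan of $Q$ merely coarsens that of $P$.

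### Method

We show that a Minkowski convex combination of lattice parallelepipeds always contains a lattice point (Section 3). We then place a small lattice parallelepiped at each vertex of $P$ and of $Q$ (Sections 4 and 5). For a lattice point $m\in P+Q$, outside some easy cases, a convex combination of these parallelepipeds lies in $P\cap(m-Q)$.

Apart from textbook facts, we quote only the following result.

**Theorem A** ([Ik, Corollary 4.2]; see [CLL, Theorem 1.5]). *If $P$ is smooth and combinatorially a product of simplices, and $Q$ is a lattice polytope with the same normal fan, then (1) holds.*

We use it only for polytopes with at most $d+2$ facets. A simple polytope of this kind is combinatorially a simplex or a product of two simplices [Gr, §6.1].

## 2. Notation

Let $P$ be a smooth $d$-polytope with $n$ facets $F_j$ and primitive inner normals $u_j$. The *height* over $F_j$ is
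$$h_j(x)=u_j(x)-\min_P u_j .$$
The heights of the $d$ facets through a vertex $v$ form a system of lattice coordinates with origin $v$. Its unit vectors are the primitive edge vectors at $v$. The *corner cube* at $v$ is $[0,1]^d$ in these coordinates. It need not be contained in $P$.

Faces of smooth polytopes are smooth, and they inherit $(\star)$. If $Q$ has the same normal fan as $P$, then so does $P+Q$. We mark corresponding faces and heights by superscripts, so that
$$G^{P+Q}=G^P+G^Q,\qquad h_j^{P+Q}(p+q)=h_j^P(p)+h_j^Q(q).$$

A *lattice parallelepiped* is a lattice translate of $\sum_{i=1}^d[0,1]g_i$, where the *generators* $g_1,\dots,g_d\in\mathbb Z^d$ are linearly independent.

## 3. Convex combinations of parallelepipeds

**Lemma 3.** *Let $\Pi_1,\dots,\Pi_r$ be lattice parallelepipeds in $\mathbb R^d$, and let $t_1,\dots,t_r\ge0$ have sum $1$. Then every real translate of $t_1\Pi_1+\dots+t_r\Pi_r$ contains a lattice point.*

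The proof puts the generators in approximate radial isotropic position, an idea of Barthe [Ba] and Forster [Fo], and then takes a nearest lattice point. Closely related covering bounds, for zonotopes with generators in general position, are studied in [HM] and [ABD]. For covering radii of Minkowski sums in general, see [CFK].

*Proof.* Let $g_{s,1},\dots,g_{s,d}$ be the generators of $\Pi_s$, and put
$$Z=\sum_{s,i}t_s\,[-\tfrac12,\tfrac12]\,g_{s,i}.$$
Fix $c\in\mathbb R^d$. We must find a lattice point in $c+Z$.

Fix $\varepsilon>0$. For a positive definite symmetric matrix $A$ with $\det A=1$, define
$$\Phi(A)=\sum_{s,i}t_s\log\big(g_{s,i}^{\mathsf T}Ag_{s,i}\big)+\varepsilon\log\operatorname{tr}A .$$
By Hadamard's inequality, for each $s$,
$$\prod_i g_{s,i}^{\mathsf T}Ag_{s,i}\ \ge\ \det(g_{s,1},\dots,g_{s,d})^2\ \ge\ 1 .$$
Hence $\Phi(A)\ge\varepsilon\log\operatorname{tr}A$. The positive definite matrices with determinant $1$ and trace at most a given constant form a compact set. So $\Phi$ attains its minimum at some $A$.

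From now on, use the inner product $\langle x,y\rangle=x^{\mathsf T}Ay$ and its norm. For $g\neq0$, let $\pi_g(y)=\langle y,g\rangle g/|g|^2$ be the orthogonal projection onto $\mathbb Rg$. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$, and put $\rho_i=|e_i|^2/\operatorname{tr}A$, so that $\sum_i\rho_i=1$. The operator
$$W=\sum_{s,i}t_s\,\pi_{g_{s,i}}+\varepsilon\sum_i\rho_i\,\pi_{e_i}$$
is self-adjoint and has trace $d+\varepsilon$.

Let $X$ be any self-adjoint operator of trace $0$. Then $A\exp(\tau X)$ is symmetric and positive definite, with determinant $1$. By minimality,
$$0=\frac{d}{d\tau}\Big|_{\tau=0}\Phi\big(A\exp(\tau X)\big)=\operatorname{tr}(XW).$$
So $W$ is scalar, and $W=(1+\varepsilon/d)\,\mathrm{Id}$.

Let $z\in\mathbb Z^d$ be a nearest lattice point to $c$, and put $y=z-c$. For every nonzero $g\in\mathbb Z^d$ we have $|y\pm g|^2\ge|y|^2$. This says $|\langle y,g\rangle|\le|g|^2/2$, that is, $\pi_g(y)\in[-\frac12,\frac12]g$. Therefore
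$$(1+\varepsilon/d)\,y=Wy\ \in\ Z_\varepsilon:=Z+\varepsilon[-\tfrac12,\tfrac12]^d .$$
Since $Z_\varepsilon$ is convex and contains $0$, we get $z\in c+Z_\varepsilon$.

The sets $(c+Z_\varepsilon)\cap\mathbb Z^d$ are thus nonempty, finite and nested. A point common to all of them lies in $c+Z$. ∎

**Proposition 4.** *Let $P$ and $Q$ be smooth $d$-polytopes with the same normal fan, and let $m\in\mathbb Z^d$. Suppose that for each vertex $v$ there is a lattice parallelepiped $\Pi_v=\sum_i[0,1]g_{v,i}$, with sum of generators $\sigma_v=\sum_i g_{v,i}$, such that*

- *$v^P+\Pi_v\subseteq P$ and $v^Q+\Pi_v\subseteq Q$, and*
- *$u_j(\sigma_v)\le h_j^{P+Q}(m)$ for each facet $F_j$ through $v$.*

*Then $m\in(P\cap\mathbb Z^d)+(Q\cap\mathbb Z^d)$.*

*Proof.* Put $m_v=v^P+v^Q+\sigma_v$. The second hypothesis says that $u_j(m_v)\le u_j(m)$ whenever $v\in F_j$. Every linear functional $u$ is a nonnegative combination of the inner normals at some vertex $v$, and then $u(m_v)\le u(m)$. So no hyperplane strictly separates $m$ from the points $m_v$, and $m$ is a convex combination $\sum_v t_vm_v$.

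Let $Z=\sum_v t_v(v^P+\Pi_v)$. By convexity, $Z\subseteq P$. Since $\sigma_v-\Pi_v=\Pi_v$, we also have
$$m-Z=\sum_v t_v(v^Q+\Pi_v)\subseteq Q .$$
By Lemma 3 there is a lattice point $p\in Z$. Then $m=p+(m-p)$ is the required decomposition. ∎

If $v+\Pi_v$ is the corner cube, then $u_j(\sigma_v)=1$ for the facets through $v$. The second hypothesis then holds at $v$ for every interior lattice point $m$ of $P+Q$.

## 4. When the corner cube fits

The next lemma is a polytopal form of Reid's description of toric extremal rays [Re]. It is close to Mustață's work on Fujita's conjecture for toric varieties [Mu]. We give a direct proof.

**Lemma 5.** *Let $P$ be smooth, and suppose that the corner cube at a vertex $v$ is not contained in $P$. Then $P$ has a simplex face $G$ of dimension $k$ and size $\lambda<k$.*

*Moreover, $G$ can be chosen with the following properties. Let $J$ index the facets of $P$ containing $G$, and let $S$ index the $k+1$ facets of $P$ that cut out the facets of $G$. Then*
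$$\sum_{i\in S}h_i=\lambda+\sum_{j\in J}a_jh_j\qquad\text{with integers }a_j\ge0,\tag{2}$$
*and $v$ lies on at least $\lambda+1$ of the facets indexed by $S$.*

*Proof.* We push some facets through $v$ inward and examine the first face that collapses.

*Deformations of $P$.* For $b\in\mathbb R^n$ let $P(b)=\{x: h_j(x)\ge b_j\text{ for all }j\}$. For a vertex $w$ of $P$, let $w(b)$ be the point with $h_j=b_j$ for all $F_j\ni w$. Put
$$U=\{b:\ h_j(w(b))>b_j\text{ for all vertices }w\text{ and all }F_j\not\ni w\}.$$
This is an open convex set containing $0$. For $b\in U$, each $w(b)$ is a vertex of $P(b)$ with the same normal cone as $w$. These cones cover the dual space, so $P(b)$ has the same normal fan as $P$.

The vertices of the corner cube are the points $v(\mathbf 1_I)$, where $I$ indexes a set of facets through $v$ and $\mathbf 1_I$ is its indicator vector. Choose $I$ with $v(\mathbf 1_I)\notin P$. Then $\mathbf 1_I\notin\overline U$, so $t_1\mathbf 1_I\notin\overline U$ for some $0<t_1<1$.

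Put $b(t)=\eta+t\mathbf 1_I$, where $\eta\in\mathbb R^n$ is small and generic. Smallness gives $b(0)\in U$ and $b(t_1)\notin U$; one further smallness condition appears at the end. Genericity means that, for every $t$, no $d+2$ of the hyperplanes $\{h_j=b_j(t)\}$ with spanning normals have a common point. This can be arranged because each such coincidence confines $b$ to an affine subspace of codimension $2$, and hence confines $\eta$ to a proper affine subspace.

*The first collapse.* Let $t_0\in(0,t_1]$ be the first time with $b(t_0)\notin U$. There are a vertex $w$ and a facet $F_{j_0}\not\ni w$ such that the point $x=w(b(t_0))\in P(b(t_0))$ satisfies $h_{j_0}(x)=b_{j_0}(t_0)$. Let $K$ consist of $j_0$ and the indices of the $d$ facets through $w$. By genericity, all inequalities outside $K$ are strict at $x$.

Expressing $h_{j_0}$ in the coordinates at $w$ gives an identity
$$\sum_{j\in K}\alpha_jh_j=\lambda,\qquad \alpha_j\in\mathbb Z,\quad \alpha_{j_0}=1,\quad \lambda=h_{j_0}(w)\ge1 .$$
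Let $S=\{j\in K:\alpha_j>0\}$, $J=K\setminus S$ and $k=|S|-1$. The identity shows that the facets of $P$ indexed by $S$ have no common point. In particular, $k\ge1$ and $|S\cap I|\le k$.

Put
$$\delta(t)=\lambda-\sum_{j\in K}\alpha_jb_j(t)=h_{j_0}(w(b(t)))-b_{j_0}(t).$$
This is positive for $0\le t<t_0$ and zero at $t_0$. Since $\sum_{j\in K}\alpha_j(h_j-b_j(t))=\delta(t)$, the set
$$\{h_j=b_j(t)\text{ for }j\in J,\quad h_i\ge b_i(t)\text{ for }i\in S\}$$
is a $k$-simplex that shrinks to $x$ as $t\uparrow t_0$. For $t$ close to $t_0$, it satisfies the inequalities outside $K$ strictly, so it is a face of $P(b(t))$.

The corresponding face $G$ of $P$ is a $k$-simplex. Its vertices have the facet sets $K\setminus\{i\}$, for $i\in S$. By smoothness, each of these sets of normals is a lattice basis, which forces $\alpha_i=1$ for all $i\in S$. This gives (2) with $a_j=-\alpha_j$, and shows that $G$ has size $\lambda$.

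*The size of $G$.* There are finitely many pairs $(w,j_0)$. We may therefore take $\eta$ so small that $\sum_j\alpha_j\eta_j<1-t_1$ for all of them. From $\delta(t_0)=0$ we obtain
$$1\le\lambda=\sum_{j\in K}\alpha_j\eta_j+t_0\sum_{j\in I\cap K}\alpha_j<(1-t_1)+t_1|S\cap I| .$$
This forces $|S\cap I|>1$, and then $\lambda<|S\cap I|\le k$. ∎

Lemma 5 and Proposition 4, with induction on faces, already prove part 2 of Corollary 2. For Theorem 1 we must also deal with simplex facets of size $d-2$.

## 5. Simplex facets

Throughout this section, $P$ is smooth and satisfies $(\star)$, with $d\ge3$ and at least $d+3$ facets. Put $k=d-1\ge2$ and $\mathbf 1=(1,\dots,1)\in\mathbb Z^k$.

Let $T$ be a simplex facet of size $\lambda$, with adjacent facets $F_0,\dots,F_k$. Applying $(\star)$ to a facet of $T$ gives $\lambda\ge k-1$. We call $T$ *small* if $\lambda=k-1$. The function $h_0+\dots+h_k$ equals $\lambda$ on $T$, so
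$$h_0+\dots+h_k=\lambda+a\,h_T\tag{3}$$
for an integer $a$ that depends only on the normal fan. We call $T$ *expanding* if $a\ge1$.

### Set-up

Assume $a\ge0$. By (3), the facets $F_0,\dots,F_k$ have no common point. Let $v_i$ be the vertex of $T$ not on $F_i$. The edge leaving $T$ at $v_i$ is $E_i=\bigcap_{j\ne i}F_j$, where $j$ ranges over $0,\dots,k$.

Let $w$ be the other endpoint of $E_0$. Let $T'$ be the facet through $w$ other than $F_1,\dots,F_k$. Then $T'\ne T$ and $T'\ne F_0$.

**Lemma 6.** *The facet $T'$ does not meet all of $E_0,\dots,E_k$. If $T'$ is a simplex, then it does not meet $F_0$.*

*Proof.* Suppose $T'$ meets every $E_i$, necessarily in a vertex $w_i\neq v_i$. Two vertices that share $d-1$ facets are adjacent. So each of $v_0,\dots,v_k,w_0,\dots,w_k$ has all its $d$ neighbours in this list. The graph of $P$ is connected, so these are all the vertices. Then $P$ has only $d+2$ facets, a contradiction.

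If $T'$ is a simplex meeting $F_0$, then its facets are $T'\cap F_0,\dots,T'\cap F_k$. Any $k$ of these share a vertex, so $T'$ meets every $E_i$, which we have just excluded. ∎

Use the coordinates $(y,s)=(h_1,\dots,h_k,h_T)$ at $v_0$. By smoothness at $w$,
$$h_{T'}=1+\psi(y)-s,\qquad \psi(y)=\psi(0)+\sum_{i=1}^kc_iy_i ,$$
with integer coefficients. The $c_i$ depend only on the normal fan.

The $y_i$ are lattice coordinates on $T'$ at $w$. Apply Lemma 5 to $T'$. By $(\star)$, the corner cube of $T'$ at $w$ lies in $T'$ unless $T'$ is itself a small simplex. In that case only the vertex $y=\mathbf 1$ of the cube is missing. Thus, for $y\in\{0,1\}^k$,
$$(y,\,1+\psi(y))\in P,\quad\text{unless $y=\mathbf 1$ and $T'$ is a small simplex.}\tag{4}$$
Since $\lambda\ge k-1$, we also have
$$(y,0)\in P\quad\text{for all }y\in\{0,1\}^k\setminus\{\mathbf 1\}.\tag{5}$$

**Lemma 7.** *Suppose $T$ is expanding, and put $\mu=\lambda+a\ge k$.*

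1. *$P$ contains $\mu\Delta_k\times\{1\}$, and hence $[0,1]^k\times\{1\}$. Also $\psi\ge0$ on $\mu\Delta_k$.*
2. *$\psi(\mathbf 1)\ge1$.*
3. *If $T'$ is a small simplex, then $T'$ is expanding and $(\mathbf 1,2)\in P$.*

*Proof.* (1) By (3), one primitive step from $v_i$ along $E_i$ leads to $(0,1)$ if $i=0$, and to $p_i=(\mu e_i,1)$ if $i\ge1$. These points lie in $P$, and their convex hull is $\mu\Delta_k\times\{1\}$. On this set, $\psi(y)=h_{T'}(y,1)\ge0$.

(2) We have the convex combination
$$\mathbf 1=\Big(1-\frac k\mu\Big)\cdot0+\sum_{i=1}^k\frac1\mu\,(\mu e_i).\tag{6}$$
If $\psi(\mathbf 1)=0$, then $\psi(\mu e_i)=0$ for all $i\geq1$. So $T'$ contains each $p_i\in E_i$, as well as $w\in E_0$. This contradicts Lemma 6.

(3) The identity (3) for $T'$ has the form
$$h_0'+y_1+\dots+y_k=(k-1)+a'h_{T'},\tag{7}$$
where $h'_0$ is the height of the remaining neighbour of $T'$. Evaluating at $(\mathbf 1,1)\in P$ gives $a'\ge1$, so $T'$ is expanding.

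Put $\mu'=k-1+a'\ge k$. Part 1, applied to $T'$, shows that
$$(y,\psi(y))\in P\quad\text{for all }y\in\mu'\Delta_k .$$
So $(\mathbf 1,1)$ and $(\mathbf 1,\psi(\mathbf 1))$ both lie in $P$, and it suffices to show $\psi(\mathbf 1)\ge2$. Suppose instead that $\psi(\mathbf 1)=1$.

For $i\ge1$ the point $p_i$ lies on $F_0$, so Lemma 6 gives $\psi(\mu e_i)=h_{T'}(p_i)\ge1$. If $\psi(0)=0$, then every $c_i\ge1$, and so $\psi(\mathbf 1)\ge k\ge2$. Hence $\psi(0)\ge1$, and $\psi\ge1$ on all of $\mu\Delta_k$. By (6) we get $\psi(\mu e_1)=1$, and therefore $c_1\le0$.

Evaluating (7) at $p_1$ gives $\mu\le\mu'$. Since $c_1\le0$, the point $(\mu'e_1,\psi(\mu'e_1))\in P$ has $s\le1$. Evaluating (3) there gives $\mu'\le\mu$. So $\mu'=\mu$.

Consequently, $p_1$ is also reached by one primitive step along the edge leaving $T'$ at its vertex
$$w_1=\big((k-1)e_1,\ 1+r\big),\qquad r=\psi\big((k-1)e_1\big)\ge1 .$$
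In the $(y_1,s)$-plane,
$$v_1-p_1=(-a,-1),\qquad w_1-p_1=(-a',r).$$
The determinant of these two vectors has absolute value $ar+a'\ge2$. So $p_1$ lies on two distinct edges and is a vertex of $P$, and two of its primitive edge vectors are not part of a lattice basis. This contradicts smoothness. ∎

**Proposition 8.** *Let $v$ be a vertex of $P$.*

1. *Suppose $v$ lies on an expanding simplex facet $T$. Then $v+\Pi\subseteq P$ for a lattice parallelepiped $\Pi=\sum_i[0,1]g_i$ that depends only on the normal fan and on the cones corresponding to $v$ and $T$. Its sum of generators $\sigma$ satisfies $u_T(\sigma)=2$, and $u_j(\sigma)=1$ for the other facets through $v$.*
2. *Suppose $v$ lies on no expanding simplex facet. Then the corner cube at $v$ is contained in $P$.*

*Proof.* (1) Use the set-up with $v_0=v$. Choose $i$ with $c_i$ maximal; this choice involves only the fan. We claim that
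$$\psi(y)\ge1\quad\text{for all }y\in\{0,1\}^k\text{ with }y_i=1.\tag{8}$$
For $y=\mathbf 1$ this is Lemma 7(2). Let $y\ne\mathbf 1$.

- If $\psi(0)>0$, write $y$ as a convex combination of the vertices of $\mu\Delta_k$. The weight of $0$ is positive, so $\psi(y)>0$ by Lemma 7(1).
- If $\psi(0)=0$, then all $c_j\ge0$ by Lemma 7(1), and $\sum_jc_j=\psi(\mathbf 1)\ge1$. So $\psi(y)\ge c_i\ge1$.

Since $\psi(y)$ is an integer, (8) follows.

Let $\Pi$ be generated by $(0,1)$, $(e_i,1)$, and the vectors $(e_j,0)$ for $j\ne i$. The sum of the generators is $(\mathbf 1,2)$. The vertices of $\Pi$ are $(y,y_i)$ and $(y,y_i+1)$, for $y\in\{0,1\}^k$. We check that they lie in $P$.

- A vertex with $s=0$ has $y_i=0$, so it lies in $P$ by (5).
- A vertex with $s=1$ lies in $P$ by Lemma 7(1).
- A vertex with $s=2$ has $y_i=1$. By (8), it lies on the segment from $(y,1)$ to $(y,1+\psi(y))$. So it lies in $P$ by (4), unless $y=\mathbf 1$ and $T'$ is a small simplex. That case is Lemma 7(3).

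(2) Suppose the corner cube at $v$ is not contained in $P$, and take the face $G$ given by Lemma 5. By $(\star)$ it has dimension at least $d-1$. Since $P$ is not a simplex, $G$ is a small simplex facet $T$. Lemma 5 also shows that $a\ge0$ and that $v$ lies on $k$ of the facets $F_0,\dots,F_k$. Number them so that $v\in E_0$, and use the set-up.

Suppose $a=0$. Then $y_1+\dots+y_k\le k-1$ on $P$, so (4) forces $T'$ to be a small simplex. Its vertex with $y=(k-1)e_1$ has $h_0=0$ by (3). This contradicts Lemma 6.

So $T$ is expanding. By hypothesis $v\notin T$, and hence $v=w\in T'$. By the hypothesis and Lemma 7(3), $T'$ is not a small simplex.

The corner cube at $w$ has the vertices $(y,1+\psi(y))$ and $(y,\psi(y))$, for $y\in\{0,1\}^k$. Those of the first kind lie in $P$ by (4). If $\psi(y)\ge1$, then $(y,\psi(y))$ lies between $(y,1)$ and $(y,1+\psi(y))$, so it lies in $P$. Otherwise $\psi(y)=0$, so $y\ne\mathbf 1$ by Lemma 7(2), and $(y,\psi(y))\in P$ by (5). Thus the corner cube is contained in $P$, a contradiction. ∎

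## 6. Proof of Theorem 1

We use induction on $d$. If $P$ has at most $d+2$ facets, Theorem A applies; this includes $d=1$. Assume that $P$ has at least $d+3$ facets, and let $m\in(P+Q)\cap\mathbb Z^d$.

**Case 1: $m$ lies on a facet $F^P+F^Q$ of $P+Q$.** After lattice translations, $F^P$ and $F^Q$ are smooth polytopes in a common lattice of rank $d-1$. They have the same normal fan and satisfy $(\star)$. The induction hypothesis decomposes $m$.

**Case 2: $d\ge3$, and $h_T^{P+Q}(m)=1$ for some expanding simplex facet $T$.** Translate $P$ and $Q$ so that corresponding vertices of $T^P$ and $T^Q$ are at the origin, and use the coordinates of Section 5. Let $\lambda_P$ and $\lambda_Q$ be the sizes of $T^P$ and $T^Q$. By (3) for $P+Q$, we have $m=(y,1)$ with
$$y\in\mathbb Z_{\ge0}^{d-1},\qquad \sum_iy_i\le\lambda_P+\lambda_Q+a .$$
Write $y=y'+y''$ with nonnegative integer vectors whose coordinate sums are at most $\lambda_P$ and $\lambda_Q+a$, respectively. Then $(y',0)\in T^P\subseteq P$, and $(y'',1)\in Q$ by Lemma 7(1). These two lattice points sum to $m$.

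**Case 3: neither of the above.** Now $h_j^{P+Q}(m)\ge1$ for every facet. If $d\ge3$, then also $h_T^{P+Q}(m)\ge2$ for every expanding simplex facet $T$.

If $d=2$, then $P$ and $Q$ are not triangles. By Lemma 5 they contain all their corner cubes, so Proposition 4 applies.

If $d\ge3$, choose $\Pi_v$ at each vertex by Proposition 8. Whether $v$ lies on an expanding simplex facet depends only on the normal fan, and so does the resulting parallelepiped. The same $\Pi_v$ therefore works for both $P$ and $Q$. For each facet $F_j$ through $v$ we have $u_j(\sigma_v)=1$, except possibly for one expanding simplex facet, where the value is $2$. Hence $u_j(\sigma_v)\le h_j^{P+Q}(m)$, and Proposition 4 decomposes $m$. ∎
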